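\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\a{\alpha}
\def\R{\mathbb R}
\def\K{\mathcal K}
\def\dd{\,{\rm d}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Optimal conditions for heat equations with memory]{Inhomogeneous heat equations with memory. Exact rates and optimal conditions on the forcing term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Caputo derivative, fractional Laplacian, large-time behavior, Wolff's inequality.}
\subjclass[2020]{35B40, 35R11, 31B15, 45K05}

\begin{abstract}
We estimate from above and below the largest $L^p$ norm that a solution of $\partial_t^\a u+(-\Delta)^\beta u=f$ can have when $|f(\cdot,t)|$, divided by a doubling weight in time, ranges over an arbitrary set of functions. For integrable forcing terms we deduce, in all dimensions and for all $p\in[1,\infty]$, a necessary and sufficient condition for the global rates of Cort\'azar, Quir\'os and Wolanski. It involves no pointwise decay, and when it fails there is no rate at all. In two critical cases the known factor $\log t$ improves to $(\log t)^{1/p}$, which is exact. We also obtain optimal conditions for the rates in compact sets and exterior regions, and for the exterior profile.
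\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Goal}
Let $N\ge1$, $\a\in(0,1)$ and $\beta\in(0,1]$. We consider the problem
\begin{equation}\label{eq:problem}
\partial_t^\a u+(-\Delta)^\beta u=f\quad\text{in }\R^N\times(0,\infty),\qquad u(\cdot,0)=0,
\end{equation}
where $\partial_t^\a$ is the Caputo derivative. By its solution we mean the mild one,
\[
u(x,t)=\int_0^t\int_{\R^N}Y(y,s)f(x-y,t-s)\dd y\dd s,
\]
with the kernel $Y$ described below. Cort\'azar, Quir\'os and Wolanski \cite{CQW1,CQW2} found decay/growth rates for $u$ in $L^p$ when $\|f(\cdot,t)\|_{L^1}\le C(1+t)^{-\gamma}$. If $N(1-\frac1p)\ge2\beta$, their global theorem requires in addition both
\begin{align}
\label{eq:old1}
&|f(x,t)|\le C|x|^{-N}(1+t)^{-\gamma}\quad\text{for large }|x|,\\
\label{eq:old2}
&\|f(\cdot,t)\|_{L^q}\le C(1+t)^{-\gamma}\quad\text{for some }q>q_{\rm c}:=N/(2\beta+N/p).
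\end{align}
They leave open whether these hypotheses are optimal. Our aim is to find the optimal ones.

Each of the above conditions says that $(1+t)^\gamma|f(\cdot,t)|$ stays in a fixed set of functions. We will allow this set to be arbitrary. Let $\K$ be any nonempty set of nonnegative, locally integrable functions on $\R^N$. Let $h:[0,\infty)\to(0,\infty)$ be continuous and doubling, in the sense that $h(s)\asymp h(t)$ for $t/2\le s\le t$; the model is $h(t)=(1+t)^{-\gamma}$. A Borel function $f$ is \emph{admissible} if
\[
\text{for every $t>0$ there is $\phi\in\K$ such that }|f(\cdot,t)|\le h(t)\phi.
\]
Given $p\in[1,\infty]$ and $E\subset\R^N$, we want to compute
\[
U(E,t):=\sup\big\{\|u(\cdot,t)\|_{L^p(E)}:\ f\ge0\text{ admissible}\big\}.
\]
Since $Y>0$, this quantity also bounds the solutions whose admissible forcing term changes sign. Optimality is always understood among hypotheses of this kind, which restrict the size of $f$ and ignore cancellations.

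\medskip
\noindent\emph{Notation.} We write $g_1\asymp g_2$ if $g_1/g_2$ lies between two positive constants, and we identify radial functions with functions of the radius. We set
\[
\theta=\frac\a{2\beta},\qquad\kappa=N\Big(1-\frac1p\Big),\qquad H(t)=\int_0^th(s)\dd s,\qquad
\bar p=\begin{cases}p,&p<\infty,\\1,&p=\infty.\end{cases}
\]
The doubling property gives $H(t)\asymp H(t/2)$ and $th(t)\le CH(t)$.

\subsection{The kernel $Y$. Critical exponents}
The kernel is self-similar:
\[
Y(x,t)=t^{\a-1}G_{t^\theta}(x),\qquad G_r(x)=r^{-N}G(x/r),\qquad \widehat G(\omega)=E_{\a,\a}(-|\omega|^{2\beta}),
\]
where $E_{\a,\a}$ is the Mittag-Leffler function. We use the following known estimates; see \cite{KSZ,KL} and the summaries in \cite{CQW1,CQW2}. For $|\xi|\le1$,
\begin{equation}\label{eq:G0}
G(\xi)\asymp\begin{cases}|\xi|^{4\beta-N},&N>4\beta,\\ \log({\rm e}/|\xi|),&N=4\beta,\\1,&N<4\beta.\end{cases}
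\end{equation}
For $|\xi|\ge1$, and certain constants $k\in\R$ and $\sigma>0$,
\begin{equation}\label{eq:Ginf}
G(\xi)\asymp\begin{cases}|\xi|^{-N-2\beta},&\beta<1,\\|\xi|^k\exp(-\sigma|\xi|^{2/(2-\a)}),&\beta=1.\end{cases}
\end{equation}
To treat all dimensions at once we introduce
\[
w(\lambda)=\min\{\lambda^{4\beta},\lambda^{-2\beta}\},\qquad\overline G(\xi)=\int_{|\xi|}^\infty w(\lambda)\lambda^{-N}\frac{{\rm d}\lambda}\lambda.
\]
Then $G\asymp\overline G$ on bounded sets, and $G\le C\overline G$ everywhere. The latter inequality reads
\begin{equation}\label{eq:balls}
G_r(y)\le C\int_0^\infty w(\ell/r)\,\ell^{-N}\chi_{B_\ell}(y)\frac{{\rm d}\ell}\ell .
\end{equation}
Moreover, $\lambda^NG(\lambda)$ is comparable to a nonincreasing function on each interval $[\ep,\infty)$, so
\begin{equation}\label{eq:tail}
G_r(y)\le C_\ep G_R(y)\qquad\text{if }r\le R,\ |y|\ge\ep R.
\end{equation}

The function $z\mapsto E_\a(-z)$ is completely monotone \cite{Po}. Hence so are $E_{\a,\a}(-z)=-\a\frac{\rm d}{{\rm d}z}E_\a(-z)$ and $E_{\a,\a}(-z^\beta)$. By Bernstein's theorem, $G$ is a positive superposition of Gaussians ${\rm e}^{-\lambda|\xi|^2}$. In particular it is radially decreasing. Using also that $z{\rm e}^{-z}\le C{\rm e}^{-z/4}$, we get
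\begin{equation}\label{eq:mono}
Y(x,s)\le CY(x,t)\quad\text{if }t/2\le s\le t,\qquad\quad|x||\nabla Y(x,t)|\le CY(x/2,t).
\end{equation}

There are two critical values of $\kappa$, namely $2\beta$ and $4\beta$. They correspond to the exponents $p_{\rm c}=N/(N-2\beta)$ and $p_*=N/(N-4\beta)$.

\subsection{Precedents and statement of results}
Kemppainen, Siljander and Zacher \cite{KSZ} treated the case $\gamma>1$, $\kappa<2\beta$. Rates for all $\gamma$ and $p$, globally and in each space-time scale, were obtained in \cite{CQW1} for $N>4\beta$ and in \cite{CQW2} for $N\le4\beta$. Profiles for $N>4\beta$ were found in \cite{CQW3}, where \eqref{eq:old1} is relaxed to a bound for the $L^q$ tails of $f$, with $q>q_{\rm c}$. All these papers give sufficient conditions on $f$.

Our results are expressed in terms of the local averages
\[
m_r\phi(x)=r^{-N}\int_{B_r(x)}\phi,\qquad a_E(r)=\sup_{\phi\in\K}\|m_r\phi\|_{L^p(E)}.
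\]
Let $d=\diam E\in(0,\infty]$. If $p<\infty$ we define
\[
W(E,R)=\begin{cases}\displaystyle\Big(\int_0^R\big(r^{2\beta}a_E(r)\big)^p\frac{{\rm d}r}r\Big)^{1/p},&R\le d,\\[8pt]
\displaystyle W(E,d)+\int_d^Rr^{2\beta}a_E(r)\frac{{\rm d}r}r,&R>d,\end{cases}
\]
and if $p=\infty$,
\[
W(E,R)=\sup_{x\in E}\int_0^Rr^{2\beta}\sup_{\phi\in\K}m_r\phi(x)\frac{{\rm d}r}r.
\]
We also put $A(E,t)=\sup_{\phi\in\K}\|Y(\cdot,t)*\phi\|_{L^p(E)}$. The quantity $W$ accounts for the recent past and $A$ for the remote one.

A nonempty open set $E$ is \emph{$\delta$-thick} if $|E\cap B_r(x)|\ge\delta r^N$ for all $x\in E$ and $0<r<\diam E$. This notion is invariant under dilations. The whole space, balls, their exteriors and annuli are thick.

\begin{teo}[\sc General regions]\label{teo:general}
Let $E$ be $\delta$-thick. For every $\K$ and every $t>0$,
\[
c\big(h(t)W(E,t^\theta)+H(t)A(E,t/2)\big)\le U(E,t)\le C\big(h(t)W(E,t^\theta)+H(t)A(E,t)\big).
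\]
Infinite values are allowed. The constants $c,C>0$ depend only on $N,\a,\beta,p,\delta$ and the doubling constant of $h$.
\end{teo}

If $\beta<1$ the two bounds are comparable, because then $Y(\cdot,t)\asymp Y(\cdot,t/2)$. The main point is the exponent $p$ in the definition of $W$. Minkowski's inequality would only give the exponent $1$.

In the remaining statements we assume
\begin{equation}\label{eq:M}
0<M:=\sup_{\phi\in\K}\|\phi\|_{L^1(\R^N)}<\infty,
\end{equation}
and all rates refer to large $t$. For $1\le\rho\le t^\theta$ we set
\[
\Lambda(\rho,t)=\rho^{N/p}\big(h(t)J_{2\beta}+H(t)t^{-1-\a}J_{4\beta}\big),\qquad J_k=\int_\rho^{2t^\theta}r^{k-N}\frac{{\rm d}r}r.
\]
In particular, $\Lambda(t^\theta,t)\asymp H(t)t^{\a-1-\theta\kappa}$. When $h(t)=(1+t)^{-\gamma}$, this function collects the rates of \cite{CQW1,CQW2} in compact sets ($\rho=1$), intermediate regions, and exterior regions ($\rho=t^\theta$).

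A \emph{far region} is a family $\Omega_t=\{\nu\rho(t)<|x|<\mu\rho(t)\}$, with $0<\nu<\mu\le\infty$, of one of two types. Either $\mu<\infty$, $\rho(t)\le t^\theta$ and $\rho(t)\to\infty$; or $\mu=\infty$ and $\rho(t)=t^\theta$, in which case it is an \emph{exterior region}. We measure the concentration of $\K$ near infinity by
\[
\tau(\rho)=\rho^{\kappa-2\beta}\,W(\{|x|>\rho\},\rho/2).
\]

\begin{teo}[\sc Exterior and intermediate regions]\label{teo:far}
Assume \eqref{eq:M}.

\noindent{\rm(i)} If $\tau(\rho)=O(1)$ as $\rho\to\infty$, then $U(\Omega_t,t)\asymp\Lambda(\rho(t),t)$ in every far region.

\noindent{\rm(ii)} This estimate holds in all exterior regions if and only if, as $t,\rho\to\infty$,
\begin{equation}\label{eq:ext.iff}
\tau(t^\theta)=O\Big(\frac{H(t)}{th(t)}\Big)\qquad\text{and}\qquad\sup_{\phi\in\K}\|G_\rho*\phi\|_{L^p(\{|x|>\rho\})}=O(\rho^{-\kappa}).
\end{equation}
In particular, the hypothesis in {\rm(i)} is necessary if $H(t)=O(th(t))$, as happens for $\gamma<1$.
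\end{teo}

\noindent\emph{Remark.} If $q\in[1,p]$ and $q>q_{\rm c}$, Young's inequality gives
\begin{equation}\label{eq:tau.q}
\tau(\rho)\le C\rho^{N(1-\frac1q)}\sup_{\phi\in\K}\|\phi\|_{L^q(\{|x|>\rho/2\})}.
\end{equation}
So $\tau=O(1)$ is automatic if $\kappa<2\beta$ (take $q=1$). Otherwise it follows from \eqref{eq:old1}, and also from the tail conditions in \cite{CQW3}.

\medskip
We say that there is \emph{no rate} in $L^p(E)$ if for every function $\Phi:(0,\infty)\to(0,\infty)$ there is an admissible $f\ge0$ with $\limsup_{t\to\infty}\|u(\cdot,t)\|_{L^p(E)}/\Phi(t)=\infty$.

\begin{teo}[\sc Compact sets]\label{teo:compact}
Assume \eqref{eq:M} and let $B$ be an open ball. If $W(B,1)<\infty$, then $U(B,t)\asymp\Lambda(1,t)$. Otherwise there is no rate in $L^p(B)$.
\end{teo}

The next theorem is the optimal form of the global results in \cite{CQW1,CQW2}.

\begin{teo}[\sc Global results]\label{teo:global}
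Assume \eqref{eq:M}. If
\begin{equation}\label{eq:D}
W(\R^N,1)<\infty,
\end{equation}
then $U(\R^N,t)\asymp h(t)P_1(t)+H(t)P_2(t)$, where
\[
P_1(t)=\begin{cases}t^{\a-\theta\kappa},&\kappa<2\beta,\\(\log t)^{1/\bar p},&\kappa=2\beta,\\1,&\kappa>2\beta,\end{cases}
\qquad
P_2(t)=\begin{cases}t^{\a-1-\theta\kappa},&\kappa<4\beta,\\t^{-1-\a}(\log t)^{1/\bar p},&\kappa=4\beta,\\t^{-1-\a},&\kappa>4\beta.\end{cases}
\]
This rate is attained by $f(x,t)=h(t)\phi(x)$ for every nontrivial $\phi\in\K$. If \eqref{eq:D} fails, there is no rate in $L^p(\R^N)$.
\end{teo}

For $h(t)=(1+t)^{-\gamma}$ these are the global rates of \cite{CQW1,CQW2}, except in two cases:
\[
U(\R^N,t)\asymp\begin{cases}t^{-\gamma}(\log t)^{1-2\beta/N},&N>2\beta,\ p=p_{\rm c},\ \gamma<1,\\
t^{-1-\a}(\log t)^{1-4\beta/N},&N>4\beta,\ p=p_*,\ \gamma\ge1+\a.\end{cases}
\]
Here the earlier bounds carry a full factor $\log t$. They are stated to be sharp (we refer to the arXiv versions), but in these two cases they are not, even under \eqref{eq:old1}--\eqref{eq:old2}.

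For integrability hypotheses, condition \eqref{eq:D} is explicit.

\begin{coro}[\sc Integral conditions]\label{coro:ri}
Let $X$ be a rearrangement-invariant Banach function space on $\R^N$, and $\K=\{\phi\ge0:\|\phi\|_{L^1}+\|\phi\|_X\le1\}$. If
\begin{equation}\label{eq:ri}
\int_0^1\Big(\frac{r^{N/q_{\rm c}}}{\|\chi_{B_r}\|_X}\Big)^{\bar p}\frac{{\rm d}r}r<\infty,
\end{equation}
then the rates of Theorems \ref{teo:compact} and \ref{teo:global} hold. Otherwise there is no rate in $L^p$ of any ball.
\end{coro}

\noindent\emph{Remarks.} (a) Let $\kappa\ge2\beta$. Taking $X=L^q$ we see that \eqref{eq:old1} can be dropped from the global theorem. On the other hand, $q=q_{\rm c}$ cannot be allowed in \eqref{eq:old2}, even with the Lorentz space $L^{q_{\rm c},1}$. For the Orlicz space defined by $\int\phi^{q_{\rm c}}\log^\lambda({\rm e}+\phi)$, $\lambda\ge0$, we have $\|\chi_{B_r}\|_X\asymp r^{N/q_{\rm c}}\log^{\lambda/q_{\rm c}}({\rm e}/r)$ if $r\le1$. Hence the rates hold exactly when $\lambda>q_{\rm c}/\bar p$.

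\noindent(b) Condition \eqref{eq:D} also covers Morrey bounds. If $\int_{B_r(x)}\phi\le Cr^{N-\lambda}$ for all $x$, $r\le1$ and $\phi\in\K$, interpolation with \eqref{eq:M} gives $a_{\R^N}(r)\le Cr^{-\lambda(1-1/p)}$. So it is enough that $\lambda(1-\frac1p)<2\beta$.

\medskip
Our last result identifies the conditions under which the forcing term acts at large distances like a point source. Let
\[
v(x,t)=\int_0^tM_f(s)Y(x,t-s)\dd s,\qquad M_f(s)=\int_{\R^N}f(y,s)\dd y,
\]
and let $T(\rho)=\sup_{\phi\in\K}\int_{|x|>\rho}\phi$.

\begin{teo}[\sc Profiles]\label{teo:profile}
Assume \eqref{eq:M}. If $T(\rho)\to0$ and $\tau(\rho)\to0$ as $\rho\to\infty$, then in every far region, uniformly over admissible $f$,
\begin{equation}\label{eq:profile}
\|u(\cdot,t)-v(\cdot,t)\|_{L^p(\Omega_t)}=o\big(\Lambda(\rho(t),t)\big).
\end{equation}
Conversely, if $H(t)=O(th(t))$ and \eqref{eq:profile} holds in $\{|x|>t^\theta\}$ for each admissible $f$, then $T(\rho)\to0$ and $\tau(\rho)\to0$.
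\end{teo}

\noindent\emph{Remark.} The profile $v$ was found in \cite{CQW3}, for exterior regions and $N>4\beta$. For $\gamma\le1$ and $p\ge p_{\rm c}$ it is assumed there that the right-hand side of \eqref{eq:tau.q} tends to $0$. This does not imply $T\to0$, as the functions $n^{-1}|x|^{-N}\chi_{\{{\rm e}^n<|x|<{\rm e}^{2n}\}}$ show. By our converse, when $\gamma<1$ that assumption must therefore be read as an addition to $T\to0$. Profiles in compact sets, also studied in \cite{CQW3}, are not considered here.

\section{General regions}\label{sect:general}

This section contains the proof of Theorem~\ref{teo:general}. From now on $R=t^\theta$. We will often use that
\begin{equation}\label{eq:increasing}
r^Nm_r\phi(x)\ \text{ and }\ r^Na_E(r)\ \text{ are nondecreasing in }r.
\end{equation}
This allows us to compare the integrals in $W$ with sums over geometric sequences. It also gives
\begin{equation}\label{eq:single}
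r^{2\beta}a_E(r)\le CW(E,2r)\qquad\text{if }2r\le\diam E.
\end{equation}

The key step is the following lemma. When $E=\R^N$ and all the $\psi_j$ coincide, it is a form of the inequalities of Muckenhoupt--Wheeden \cite{MW} and Wolff \cite{HW}; see \cite{COV} for dyadic versions. We need a different function at each scale. The summation argument is the classical proof of the Garsia--Neveu inequality \cite{Ga}.

\begin{lema}\label{lem:key}
Let $p<\infty$, let $E$ be $\delta$-thick, and let $\ell_j=2^{-j}\ell_0$ with $0<\ell_0<\diam E$. Let $\psi_j\ge0$ satisfy $\|m_r\psi_j\|_{L^p(E)}\le a_E(r)$ for all $j\ge0$ and $r>0$. Then, with $L=3\sqrt N$,
\[
\Big\|\sum_{j\ge0}\ell_j^{2\beta}m_{\ell_j}\psi_j\Big\|_{L^p(E)}^p\le C\sum_{j\ge0}\big(\ell_j^{2\beta}a_E(L\ell_j)\big)^p.
\]
\end{lema}

\begin{proof}
We may assume that the right-hand side is finite. Let $\mathcal D_j$ be the grid of cubes $\ell_j(n+[0,1)^N)$, $n\in\mathbb Z^N$, and let $\mathbb E_j$ be the operator that averages over these cubes. Denote by $3Q$ the concentric triple of $Q$, and set
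\[
\Pi_j\psi=\sum_{Q\in\mathcal D_j,\ Q\cap E\ne\emptyset}\frac{\chi_Q}{|Q|}\int_{3Q}\psi .
\]
For $\psi\ge0$ we have $m_{\ell_j}\psi\le\Pi_j\psi$ in $E$. We claim that
\begin{equation}\label{eq:Pi}
\|\Pi_j\psi\|_{L^p(\R^N)}\le C\|m_{L\ell_j}\psi\|_{L^p(E)},\qquad\mathbb E_k\Pi_j\psi\le3^N\Pi_k\psi\quad\text{if }k\le j.
\end{equation}
For the first inequality, pick $x_Q\in Q\cap E$. The sets $E\cap B_{\ell_j}(x_Q)$ have measure at least $\delta|Q|$ and overlap at most $3^N$ times. On each of them $|Q|^{-1}\int_{3Q}\psi\le L^Nm_{L\ell_j}\psi$, and the inequality follows. For the second, let $Q\in\mathcal D_k$. If $Q\cap E=\emptyset$, both sides vanish in $Q$. Otherwise we use that the cubes $3Q'$, with $Q'\in\mathcal D_j$ and $Q'\subset Q$, lie in $3Q$ and overlap at most $3^N$ times.

Let $g_j=\ell_j^{2\beta}\Pi_j\psi_j$, $S_n=\sum_{j=0}^ng_j$ and $S_{-1}=0$. By \eqref{eq:Pi}, $S_n\in L^p(\R^N)$, and the lemma holds for $p=1$. If $p>1$, the function $D_k=S_k^{p-1}-S_{k-1}^{p-1}$ is nonnegative and constant on the cubes of $\mathcal D_k$. By convexity,
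\[
S_n^p\le p\sum_{j=0}^ng_jS_j^{p-1}=p\sum_{k=0}^nD_k\sum_{j=k}^ng_j.
\]
Put $Z_k=\mathbb E_k\sum_{j=k}^ng_j$. Integrating over $\R^N$,
\[
\int S_n^p\le p\int\sum_{k=0}^nD_kZ_k\le p\int S_n^{p-1}\max_{k\le n}Z_k.
\]
H\"older's inequality then yields $\|S_n\|_{L^p}^p\le p^p\sum_{k\le n}\|Z_k\|_{L^p}^p$. Finally, by \eqref{eq:Pi},
\[
\|Z_k\|_{L^p}\le3^N\sum_{j\ge k}\ell_j^{2\beta}\|\Pi_k\psi_j\|_{L^p}\le C\ell_k^{2\beta}a_E(L\ell_k).
\]
We conclude by letting $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:general}]
\textsc{Upper bound.} Let $f\ge0$ be admissible. Each function $\phi_s=f(\cdot,t-s)/h(t-s)$ is bounded by an element of $\K$. Set $\ell_j=2^{-j}R/(2L)$. We have $u(\cdot,t)={\rm I}+{\rm II}+{\rm III}$, where
\[
\begin{aligned}
{\rm I}&=\int_{t/2}^th(t-s)\,Y(\cdot,s)*\phi_s\dd s,\\
{\rm II}&=\int_0^{t/2}h(t-s)\,\big(Y(\cdot,s)\chi_{\{|y|\ge\ell_0\}}\big)*\phi_s\dd s,\\
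{\rm III}&=\int_0^{t/2}h(t-s)\,\big(Y(\cdot,s)\chi_{\{|y|<\ell_0\}}\big)*\phi_s\dd s.
\end{aligned}
\]
By \eqref{eq:mono}, $\|{\rm I}\|_{L^p(E)}\le CH(t)A(E,t)$. In ${\rm II}$ we have $Y(y,s)\le C(s/t)^{\a-1}Y(y,t)$, by \eqref{eq:tail}. Hence
\[
\|{\rm II}\|_{L^p(E)}\le Cth(t)A(E,t)\le CH(t)A(E,t).
\]

To estimate ${\rm III}$ we discretize \eqref{eq:balls}. For $r\le R$ and $0<|y|<\ell_0$,
\[
G_r(y)\le C\sum_{j\in\mathbb Z}w(\ell_j/r)\ell_j^{-N}\chi_{B_{\ell_j}}(y)\le C\sum_{j\ge0}w(\ell_j/r)\ell_j^{-N}\chi_{B_{\ell_j}}(y).
\]
In the last step the terms with $j<0$ are absorbed by the one with $j=0$. This is possible because $\ell_0/r\ge1/(2L)$ and $w(\lambda)\asymp\lambda^{-2\beta}$ for $\lambda\ge1/(2L)$. Next, observe that
\[
\int_0^\infty s^{\a-1}w(\ell s^{-\theta})\dd s=c_0\ell^{2\beta},\qquad c_0=\frac1\theta\int_0^\infty\lambda^{-2\beta}w(\lambda)\frac{{\rm d}\lambda}\lambda<\infty.
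\]
Therefore,
\begin{equation}\label{eq:III}
{\rm III}\le Ch(t)\sum_{j\ge0}\ell_j^{2\beta}m_{\ell_j}\psi_j,\qquad\psi_j=\frac1{c_0\ell_j^{2\beta}}\int_0^{t/2}s^{\a-1}w(\ell_js^{-\theta})\phi_s\dd s.
\end{equation}
Each $\psi_j$ is an integral of the $\phi_s$ against a measure of mass at most one. Thus, for all $r>0$,
\[
m_r\psi_j\le\sup_{\phi\in\K}m_r\phi,\qquad\|m_r\psi_j\|_{L^p(E)}\le a_E(r).
\]

If $p=\infty$, the first of these inequalities and \eqref{eq:increasing} show that the sum in \eqref{eq:III} is at most $CW(E,R)$ in $E$. Let $p<\infty$ and $d=\diam E$. By \eqref{eq:increasing},
\[
\ell_j^{2\beta}\big(a_E(\ell_j)+a_E(L\ell_j)\big)\le Cr^{2\beta}a_E(r)\qquad\text{if }2^{-j-1}R\le r\le2^{-j}R.
\]
So, by Lemma~\ref{lem:key}, the sum of the terms with $2^{-j}R\le d$ has $L^p(E)$ norm at most $CW(E,\min\{R,d\})$. There are other terms only if $R>d$. By the triangle and H\"older inequalities, they contribute at most
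\[
C\int_{d/2}^Rr^{2\beta}a_E(r)\frac{{\rm d}r}r\le CW(E,R).
\]
In all cases $\|{\rm III}\|_{L^p(E)}\le Ch(t)W(E,R)$.

\medskip
\noindent\textsc{Lower bound.} If $f(x,s)=h(s)\phi(x)$ with $\phi\in\K$, then \eqref{eq:mono} gives $u(\cdot,t)\ge cH(t/2)Y(\cdot,t/2)*\phi$. Hence $U(E,t)\ge cH(t)A(E,t/2)$.

Let $\mathcal F_t$ be the set of admissible $f\ge0$ that vanish at times outside $(t/2,t)$. It remains to show that
\begin{equation}\label{eq:recent}
\sup_{f\in\mathcal F_t}\|u(\cdot,t)\|_{L^p(E)}\ge ch(t)W(E,R).
\end{equation}
For $j\ge1$ let $s_j=2^{-j}t$ and $r_j=(2s_j)^\theta$, so that $r_1=R$. Given any $\phi_1,\phi_2,\ldots\in\K$, define $f\in\mathcal F_t$ by
\[
f(\cdot,t-s)=h(t-s)\phi_j\qquad\text{for }s_{j+1}\le s<s_j.
\]
For such $s$ and $|y|<2r_j$ we have $Y(y,s)\ge cs_j^{\a-1}r_j^{-N}$. Consequently,
\begin{equation}\label{eq:below}
u(\cdot,t)\ge ch(t)\sum_{j\ge1}r_j^{2\beta}m_{2r_j}\phi_j\ge ch(t)\sum_{j\ge1}r_j^{2\beta}m_{r_j}\phi_j.
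\end{equation}

Let $p=\infty$. The last sum is lower semicontinuous and $E$ is open, so its $L^\infty(E)$ norm is at least its value at any $x\in E$. Optimizing each $\phi_j$ at that point and using \eqref{eq:increasing}, we get \eqref{eq:recent}.

Let $p<\infty$. We use that $(\sum b_j)^p\ge\sum b_j^p$ for $b_j\ge0$ and optimize each $\phi_j$ separately. The left-hand side of \eqref{eq:recent} is then at least
\[
ch(t)\Big(\sum_{j\ge1}\big(r_j^{2\beta}a_E(r_j)\big)^p\Big)^{1/p}\ge ch(t)W(E,\min\{R,d\}).
\]
Suppose finally that $R>d$. If $r_j\ge d$ and $x,z\in E$, then $B_{r_j}(z)\subset B_{2r_j}(x)$. Hence $m_{2r_j}\phi_j\ge2^{-N}|E|^{-1/p}\|m_{r_j}\phi_j\|_{L^p(E)}$ throughout $E$. The first inequality in \eqref{eq:below} now gives the additional lower bound
\[
ch(t)\sum_{r_j\ge d}r_j^{2\beta}a_E(r_j)\ge ch(t)\int_d^Rr^{2\beta}a_E(r)\frac{{\rm d}r}r,
\]
and \eqref{eq:recent} follows.
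\end{proof}

\section{Exterior, intermediate and compact regions}\label{sect:regions}

We now prove Theorems~\ref{teo:far} and~\ref{teo:compact}. For any $E$, Young's inequality and the bound $m_r\phi\le Mr^{-N}$ give
\begin{equation}\label{eq:young}
a_E(r)\le CMr^{-\kappa},\qquad a_E(r)\le M|E|^{1/p}r^{-N}.
\end{equation}
Moreover, by \eqref{eq:balls},
\begin{equation}\label{eq:A}
Y(\cdot,t)*\phi\le Ct^{\a-1}\int_0^\infty w(r/R)\,m_r\phi\,\frac{{\rm d}r}r.
\end{equation}

\begin{lema}\label{lem:regions}
Let $M<\infty$, let $\Omega_t$ be a far region and let $B$ be a ball. For large $t$, and with $C$ independent of $\K$,
\[
U(\Omega_t,t)\le C\big(M+\tau(\nu\rho(t))\big)\Lambda(\rho(t),t),\qquad U(B,t)\le C\big(M+W(B,1)\big)\Lambda(1,t).
\]
If $M>0$, then also $U(\Omega_t,t)\ge c\Lambda(\rho(t),t)$ and $U(B,t)\ge c\Lambda(1,t)$, with $c>0$ depending on $\K$.
\end{lema}

\begin{proof}
Let $(E,\rho)$ be $(\Omega_t,\rho(t))$ or $(B,1)$, and let $K$ be $M+\tau(\nu\rho)$ or $M+W(B,1)$ accordingly. Put $\eta=\min\{1,\nu/2\}$ in the first case and $\eta=\min\{1,\diam B\}$ in the second. Then $\eta\rho\le\diam E$ and $W(E,\eta\rho)\le CK\rho^{2\beta-\kappa}$. By \eqref{eq:single} and \eqref{eq:young},
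\[
a_E(r)\le CK\begin{cases}\rho^{2\beta-\kappa}r^{-2\beta},&r\le\eta\rho/2,\\ \rho^{N/p}\min\{r,R\}^{-N},&r\ge\eta\rho/2.\end{cases}
\]
Here we used the second bound in \eqref{eq:young} if $E$ is bounded, and the first one if $E$ is exterior, in which case $\rho=R$. Note that $\min\{R,\diam E\}\le C\rho$ and $J_k\ge c(\rho^{k-N}+R^{k-N})$. From the definition of $W$ we obtain
\[
W(E,R)\le CK\rho^{N/p}\big(\rho^{2\beta-N}+J_{2\beta}\big)\le CK\rho^{N/p}J_{2\beta}.
\]
Splitting the integral in \eqref{eq:A} at $\eta\rho/2$ and $R$, and using $R^{4\beta}=t^{2\a}$, we get
\[
A(E,t)\le CKt^{-1-\a}\rho^{N/p}\big(\rho^{4\beta-N}+J_{4\beta}+R^{4\beta-N}\big)\le CKt^{-1-\a}\rho^{N/p}J_{4\beta}.
\]
The upper bounds now follow from Theorem~\ref{teo:general}.

For the lower bounds we may replace an exterior region by an annulus contained in it. So we assume that $E\subset B_{\mu\rho}$ with $\mu<\infty$, and $|E|\ge c\rho^N$. Take $\phi\in\K$ and $\rho_0$ with $\int_{B_{\rho_0}}\phi>0$, and let $f=h\phi$ and $C_0=\mu+\rho_0$. Since $Y$ is radially decreasing,
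\[
u(x,t)\ge c\int_0^th(t-s)Y(C_0\rho,s)\dd s\qquad\text{for }x\in E.
\]
If $r:=2(2s)^\theta\in(\rho,2R)$, then $s<t/2$ and $Y(C_0\rho,s)\ge cs^{\a-1-N\theta}$. These times contribute at least $ch(t)J_{2\beta}$. If $s\in(t/2,t)$, then
\[
Y(C_0\rho,s)\ge ct^{\a-1}R^{-N}\overline G(\rho/R)\ge ct^{-1-\a}J_{4\beta}.
\]
These times contribute at least $cH(t)t^{-1-\a}J_{4\beta}$. Taking the $L^p(E)$ norm ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:far}]
Part (i) is contained in Lemma~\ref{lem:regions}, and so is the lower bound in (ii). Write $E_\rho=\{|x|>\rho\}$ and recall that $\Lambda(R,t)\asymp t^{-1}H(t)R^{2\beta-\kappa}$. Theorem~\ref{teo:general} gives
\[
\begin{aligned}
U(E_R,t)&\ge ch(t)\tau(R)R^{2\beta-\kappa},\\
U(E_R,2t)&\ge cH(t)t^{\a-1}\sup_{\phi\in\K}\|G_R*\phi\|_{L^p(E_R)}.
\end{aligned}
\]
Thus the upper bounds for $\nu=1$ and $\nu=2^{-\theta}$ imply \eqref{eq:ext.iff}.

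Conversely, assume \eqref{eq:ext.iff} and fix $\nu>0$. By \eqref{eq:young} and the doubling of $h$ and $H$,
\[
h(t)W(E_{\nu R},R)\le Ch(t)\big(\tau(\nu R)+M\big)R^{2\beta-\kappa}\le C\Lambda(R,t).
\]
By \eqref{eq:G0} and the positivity of $G$ we have $G_R\le CG_{\nu R}+G_R\chi_{\{|y|\ge R\}}$. The last function has $L^p$ norm $CR^{-\kappa}$. Hence $A(E_{\nu R},t)\le Ct^{\a-1}R^{-\kappa}$, and Theorem~\ref{teo:general} yields $U(E_{\nu R},t)\le C\Lambda(R,t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:compact}]
If $W(B,1)<\infty$ we apply Lemma~\ref{lem:regions}. Otherwise, let $\Phi$ be given and $t_n=2^n$. By \eqref{eq:recent} there is $f_n\in\mathcal F_{t_n}$ whose solution has $L^p(B)$ norm at least $n\Phi(t_n)$ at time $t_n$. The $f_n$ live in disjoint time intervals, so $f=\sum_nf_n$ is admissible. As $f\ge f_n$, its solution satisfies $\|u(\cdot,t_n)\|_{L^p(B)}\ge n\Phi(t_n)$.
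\end{proof}

\section{Estimates in $\R^N$}\label{sect:global}

\begin{proof}[Proof of Theorem~\ref{teo:global}]
If \eqref{eq:D} fails, the argument just given applies with $\R^N$ in place of $B$. Assume then \eqref{eq:D}. By Theorem~\ref{teo:general}, it suffices to prove that
\[
W(\R^N,R)\asymp P_1(t),\qquad A(\R^N,t)\asymp P_2(t).
\]
Fix $\phi_0\in\K$ and $\rho_0$ with $\int_{B_{\rho_0}}\phi_0>0$.

If $r\ge2\rho_0$, then $m_r\phi_0\ge cr^{-N}$ in $B_{r/2}$. Together with \eqref{eq:young} and \eqref{eq:D}, this shows that for large $t$
\[
W(\R^N,R)\asymp\Big(1+\int_1^Rr^{(2\beta-\kappa)\bar p}\frac{{\rm d}r}r\Big)^{1/\bar p}\asymp P_1(t).
\]

As for $A$, a direct computation from \eqref{eq:G0}--\eqref{eq:Ginf} gives, as $\ep\to0$,
\begin{equation}\label{eq:truncated}
\|G\|_{L^p(\{|\xi|>\ep\})}\asymp\|\min\{\overline G,\overline G(\ep)\}\|_{L^p(\R^N)}\asymp\begin{cases}1,&\kappa<4\beta,\\|\log\ep|^{1/\bar p},&\kappa=4\beta,\\ \ep^{4\beta-\kappa},&\kappa>4\beta.\end{cases}
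\end{equation}
When $\ep\asymp1/R$, the product of this quantity and $t^{\a-1}R^{-\kappa}$ is comparable to $P_2(t)$. For $|x|\ge\rho_0$ we have $(Y(\cdot,t)*\phi_0)(x)\ge cY(2x,t)$, and hence $A(\R^N,t)\ge cP_2(t)$.

For the opposite inequality we split the integral in \eqref{eq:A} at $r=1/2$. By \eqref{eq:single}, the part $r<1/2$ has $L^p$ norm at most
\[
Ct^{-1-\a}\int_0^{1/2}r^{4\beta}a_{\R^N}(r)\frac{{\rm d}r}r\le Ct^{-1-\a}W(\R^N,1)\le CP_2(t).
\]
The part $r>1/2$ is the convolution of $\phi$ with
\[
Ct^{\a-1}R^{-N}\min\{\overline G(y/R),\overline G(1/(2R))\}.
\]
By Young's inequality and \eqref{eq:truncated}, its norm is at most $CMP_2(t)$.

Finally, if $\phi\in\K$ is nontrivial, the set $\{\phi\}$ satisfies \eqref{eq:M} and \eqref{eq:D}. For this set the supremum defining $U$ is attained at $f=h\phi$, so this forcing term has the stated rate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:ri}]
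Let $b(r)=\|\chi_{B_r}\|_X$. We recall from \cite[Chapter 2, Section 5]{BS} that $b$ is nondecreasing, that $b(r)/r^N$ is nonincreasing, and that
\[
\frac1{|F|}\int_F|\phi|\le\frac{\|\phi\|_X}{b(\lambda)}\qquad\text{whenever }|F|=|B_\lambda|.
\]

Assume \eqref{eq:ri}. For $\phi\in\K$ we have $m_r\phi\le C/b(r)$, which gives \eqref{eq:D} if $p=\infty$. Let $p<\infty$ and $r\le1$. Applying the last display to the translates of $F$, we see that the mean of $m_r\phi$ over $F$ is at most $C/b(\lambda)$. So the symmetric decreasing rearrangement of $m_r\phi$ is bounded by $C/b(\max\{r,|x|\})$. Its integral is at most $C$. Hence
\[
a_{\R^N}(r)^p\le C\Big(\frac{r^N}{b(r)^p}+\int_r^1\frac{\lambda^N}{b(\lambda)^p}\frac{{\rm d}\lambda}\lambda+1\Big).
\]
We multiply by $r^{2\beta p-1}$ and integrate over $(0,1)$. Since $2\beta p+N=pN/q_{\rm c}$, Fubini's theorem and \eqref{eq:ri} yield \eqref{eq:D}. In view of \eqref{eq:young}, also $W(B,1)<\infty$ for every ball $B$.

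Conversely, let $B$ be a ball with center $x_0$. If $c>0$ is small, the functions $\phi=c\chi_{B_r(x_0)}/b(r)$ belong to $\K$ for all $r\le1$. They satisfy $m_r\phi\ge c'/b(r)$ in $B_{r/2}(x_0)$. Thus $W(B,1)=\infty$ if \eqref{eq:ri} fails, and we apply Theorem~\ref{teo:compact}.
\end{proof}

\section{Asymptotic profiles}\label{sect:profiles}

\begin{proof}[Proof of Theorem~\ref{teo:profile}]
Let $V(x,t)=\int_0^th(s)Y(x,t-s)\dd s$. We first check that, in any far region and for large $t$,
\begin{equation}\label{eq:V}
\|V(\cdot,t)\|_{L^p(\Omega_t)}\le\|V(\cdot/4,t)\|_{L^p(\Omega_t)}\le C\Lambda(\rho(t),t).
\end{equation}
If $|x|\ge8$ and $|y|<1$, then $|x/8-y|\le|x|/4$. So $V(x/4,t)\le C\tilde u(x/8,t)$, where $\tilde u$ solves \eqref{eq:problem} with forcing term $h\chi_{B_1}$. For the set $\{\chi_{B_1}\}$ we have $\tau(\rho)=0$ if $\rho\ge2$. Lemma~\ref{lem:regions}, applied in $\Omega_t/8$, gives \eqref{eq:V}.

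\medskip
\noindent\textsc{Sufficiency.} Fix $\rho_0>0$ and write $f=f_1+f_2$, with $f_1=f\chi_{\{|x|\le\rho_0\}}$. Let $u_i$ and $v_i$ be the corresponding solutions and profiles. The function $f_2$ is admissible for the set $\{\phi\chi_{\{|x|>\rho_0\}}:\phi\in\K\}$. Hence, by Lemma~\ref{lem:regions},
\[
\|u_2(\cdot,t)\|_{L^p(\Omega_t)}\le C\big(T(\rho_0)+\tau(\nu\rho(t))\big)\Lambda(\rho(t),t).
\]
Clearly $|v_2|\le T(\rho_0)V$. If $|y|\le\rho_0$ and $|x|\ge2\rho_0$, the gradient bound in \eqref{eq:mono} gives
\[
|Y(x-y,s)-Y(x,s)|\le C\rho_0|x|^{-1}Y(x/4,s),
\]
so that $|u_1-v_1|(x,t)\le CM\rho_0|x|^{-1}V(x/4,t)$. Using \eqref{eq:V} we obtain, for large $t$,
\[
\frac{\|u(\cdot,t)-v(\cdot,t)\|_{L^p(\Omega_t)}}{\Lambda(\rho(t),t)}\le C\Big(T(\rho_0)+\tau(\nu\rho(t))+\frac{M\rho_0}{\rho(t)}\Big),
\]
with $C$ independent of $f$ and $\rho_0$. We let $t\to\infty$ and then $\rho_0\to\infty$.

\medskip
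\noindent\textsc{Necessity.} Now $\Lambda(R,t)\asymp h(t)R^{2\beta-\kappa}$. Set
\[
e_f(t)=\frac{\|u(\cdot,t)-v(\cdot,t)\|_{L^p(\{|x|>R\})}}{h(t)R^{2\beta-\kappa}},\qquad e(t)=\sup_{f\in\mathcal F_t}e_f(t).
\]
By hypothesis $e_f(t)\to0$ for each admissible $f$. We claim that $e(t)\to0$. If not, there is $\ep>0$ for which we can choose inductively $t_n\ge2t_{n-1}$ and $f_n\in\mathcal F_{t_n}$ with
\[
e_{f_n}(t_n)>2\ep,\qquad e_{f_1+\dots+f_{n-1}}(t_n)<\ep.
\]
The function $f=\sum_nf_n$ is admissible, and the terms $f_k$ with $k>n$ have no effect at time $t_n$. Hence $e_f(t_n)>\ep$ for all $n$, a contradiction.

Suppose now that $T(\rho)\not\to0$. Then there are $\ep>0$ and functions $\psi_n\ge0$ of integral $\ep$ that vanish in $B_n$ and are bounded by elements of $\K$. Fix $t$ and take the forcing terms $h(s)\psi_n(x)\chi_{(t/2,t)}(s)$. Since $Y(y,s)\le Cs^{2\a-1}|y|^{-N-2\beta}$ for $|y|\ge s^\theta$, their solutions at time $t$ tend to $0$ uniformly in $\{R<|x|<2R\}$ as $n\to\infty$. Their profile does not depend on $n$, and in this annulus
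\[
v(x,t)=\ep\int_0^{t/2}h(t-s)Y(x,s)\dd s\ge c\,\ep h(t)R^{2\beta-N}.
\]
So $e(t)\ge c\ep$ for all $t$, which contradicts the claim. Therefore $T(\rho)\to0$.

Finally, we apply \eqref{eq:recent} in $\{|x|>R\}$ to the set $\{\phi\chi_{\{|x|>R/2\}}:\phi\in\K\}$. This truncation does not change $W(\{|x|>R\},R/2)$, and the corresponding profiles satisfy $0\le v\le T(R/2)V$. By \eqref{eq:V},
\[
c\,\tau(R)\le e(t)+CT(R/2)\to0\qquad\text{as }t\to\infty.\qedhere
\]
\end{proof}

\end{document}
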